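\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\OS}{\mathrm{OS}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

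\title[Formality of configuration spaces of products]{On the Formality of Configuration Spaces of Products of Real and Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Yang and Zhou determined when the de Rham--Dolbeault algebra of $\Conf_m(\R^{n'}\times\C^n)$ is formal. We extend their classification to $N\times\R^{n'}\times X$, where $N$ is a closed oriented manifold and $X$ is any Stein manifold or smooth affine variety. For $n'\ge2$ the algebra is formal exactly when $N$ is. For $n'=1$ it is formal exactly when $N$ is formal, $\chi(N)=0$ and $m=2$. For $n'=0$ it is never formal if $\dim X\ge2$. If $X$ is a curve and $N$ is projective, or simply connected of dimension at least four, it is formal exactly when $N$ is. At the level of sheaves the same classification holds for every complex manifold $X$. For any oriented manifold $M$ with finite-dimensional cohomology and any smooth variety $X$, we show that formality over the ring of differential operators is equivalent to a purity condition on the configuration spaces of $M$ alone.
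\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A commutative differential graded algebra (CDGA) is formal when a chain of quasi-isomorphisms joins it to its own cohomology. The CDGAs of this paper come from the spaces
$$
\Conf_m(M\times X)=\{(p_1,\dots,p_m)\in(M\times X)^m \mid p_i\ne p_j \text{ for } i\ne j\},\qquad m\ge2,
$$
where $M$ is a real manifold and $X$ is a complex manifold of dimension $n\ge1$. We write $A_m(M,X)$ for the algebra of forms on this space that are of de Rham type along $M$ and of type $(0,\bullet)$ along $X$, with differential $\mathrm d+\bar\partial$. It is the algebra of global sections of a sheaf of CDGAs $\cA_m(M,X)$ on $X^m$. Both objects have versions for a smooth algebraic variety $X$ (Definition \ref{def:A}). We call $X$ \emph{affine} if it is a Stein manifold or an affine variety.

For $M=N\times\R^{n'}$, with $N$ closed and oriented, and for affine $X$, the table gives the exact condition under which $A_m(M,X)$ is formal.
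\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $n=1$ & $n\ge2$\\ \hline
$n'=0$ & $N$ formal $(*)$ & never\\ \hline
$n'=1$ & $N$ formal, $\chi(N)=0$, $m=2$ & $N$ formal, $\chi(N)=0$, $m=2$\\ \hline
$n'\ge2$ & $N$ formal & $N$ formal\\ \hline
\end{tabular}
\end{center}
The entry $(*)$ requires the extra hypothesis in Theorem \ref{thm:main}.

\subsection{Formality and Configuration Spaces of Products}

Arnold \cite{Ar} showed that logarithmic forms realize the cohomology ring of $\Conf_m(\C)$. Kontsevich \cite{Ko}, and in detail Lambrechts and Voli\'c \cite{LV}, proved formality for Euclidean spaces of all dimensions by means of graph integrals. Li, Yang and Zhou \cite{LYZ} developed regularized graph integrals in the mixed setting. Their main theorem says that $A_m(\R^{n'},\C^n)$ is formal precisely when $n'\ge2$ or $(n',n)=(0,1)$. For $n'=0$, algebraic models of these CDGAs appear in \cite{FGY,GWW}.

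The theorem of \cite{LYZ} is the case $N=\mathrm{pt}$, $X=\C^n$ of the following result. Here $\cD$ is the sheaf of differential operators on $X^m$, and a $\cD$-CDGA is a commutative algebra in complexes of left $\cD$-modules.

\begin{thm}[see Section \ref{sec:classification}]\label{thm:main}
Let $N$ be a closed connected oriented manifold. Let $X$ be a connected complex manifold or smooth variety of dimension $n\ge1$, and let $m\ge2$, $n'\ge0$. If $(n',n)=(0,1)$, assume that $N$ is a smooth complex projective variety, or is simply connected of dimension at least four. The following are equivalent.
\begin{enumerate}
\item $\cA_m(N\times\R^{n'},X)$ is formal as a sheaf of CDGAs.
\item $\cA_m(N\times\R^{n'},X)$ is formal as a $\cD$-CDGA.
\item $N$ is formal, and one of the following holds:
\begin{itemize}
\item $n'\ge2$;
\item $n'=1$, $m=2$ and $\chi(N)=0$;
\item $n'=0$ and $n=1$.
\end{itemize}
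\end{enumerate}
If $X$ is affine, they are also equivalent to:
\begin{enumerate}
\item[(4)] The CDGA $A_m(N\times\R^{n'},X)$ is formal.
\end{enumerate}
\end{thm}

For $n'\ge2$, the manifold $N$ need not be compact; finite-dimensional cohomology is enough. The theorem explains the two special features of the flat classification. One real direction gives non-formality there because a point has Euler characteristic $1$. The formal case $\Conf_m(\C)$ belongs to a large family. For instance, $A_m(T^2,\C)$ is formal for every $m$, although $\Conf_m(T^2)$ is not formal for $m\ge3$ \cite{Be}.

Neither additional hypothesis can simply be omitted. The circle violates the entry $(*)$ for $m\ge3$ (Example \ref{eg:circle}), and (4) can fail when $X$ is not affine (Example \ref{eg:nonaffine}).

\subsection{Purity and Differential Operators}

The following notion governs arbitrary $M$. Consider the de Rham algebras of the spaces obtained from $M^m$ by requiring the points in each block of a partition to be distinct. We call $M$ \emph{$(m,n)$-pure} if this diagram has a model with a weight grading in which $H^i(M^m)$ has weight $i$ and the Thom classes of the diagonals have weight $\dim M+n-1$. The precise statement is Definition \ref{def:pure}.

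\begin{thm}[see Theorems \ref{thm:pure-formal} and \ref{thm:converse}]\label{thm:general}
Let $M$ be any connected oriented manifold with finite-dimensional cohomology, and let $X$ be any smooth variety of dimension $n\ge1$. Then $\cA_m(M,X)$ is formal as a $\cD$-CDGA if and only if $M$ is $(m,n)$-pure. The ``if'' direction also holds for every complex manifold $X$.
\end{thm}

In particular, for varieties the answer depends on $X$ only through its dimension. We do not know whether, for general $M$, formality as a plain CDGA already implies purity. We also have no more explicit test than purity for the manifolds $N$ excluded from the entry $(*)$.

\subsection{From Partitions to Local Cohomology}

The proofs express $\cA_m(M,X)$ through the configuration spaces of $M$ and the local cohomology of $\OO$ along the diagonals of $X^m$. Local cohomology along a submanifold is concentrated in one degree, so a suitable weight grading on the real side forces formality. For $n'\ge2$ the grading comes from Arnold's forms, and no graph integrals are needed.

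Several ingredients are due to others. Deducing formality from weights goes back to \cite{DGMS}, and we use it in the form given by Cirici and Horel \cite{CH}. The filtration by partitions is that of Cohen--Taylor \cite{CT} and Totaro \cite{To}; see also \cite{Pe}. Configuration spaces of products of real manifolds are decomposed in \cite{BW,HK}, and weights are carried across such products in \cite{BH,BHK}. The entry $(*)$ relies on \cite{CH} and on Idrissi's theorem \cite{Id} on the model of Kriz and Lambrechts--Stanley \cite{Kr,LS}. Detecting non-formality on a derived fiber is an idea of \cite[Section 4]{LYZ}, where it is applied to $(\R\times\C^n)\setminus\{0\}$.

\subsection{Outline of the Paper}
\begin{itemize}
\item Section \ref{sec:homotopy}: weight gradings and diagrams on the partition lattice.
\item Section \ref{sec:CDGAs}: the algebras $\cA_m(M,X)$, a formula for them, and purity.
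\item Section \ref{sec:cohomology}: their cohomology and their derived fibers.
\item Section \ref{sec:formality}: the formal cases.
\item Section \ref{sec:nonformality}: the non-formal cases and the proof of Theorem \ref{thm:main}.
\item Section \ref{sec:D}: the necessity of purity in Theorem \ref{thm:general}.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item Coefficients are complex, and $\Omega(Z)$ is the de Rham algebra of $Z$. A manifold is formal if its de Rham algebra is. This does not depend on the coefficient field of characteristic zero \cite{HS}.
\item $M$ and $N$ are connected oriented manifolds without boundary and with finite-dimensional cohomology. Their dimensions are $d$ and $e$. A point is allowed.
\item $X$ is a connected complex manifold or smooth complex variety of dimension $n\ge1$. The integer $m\ge2$ is fixed.
\end{itemize}

\section{Homotopy Theory of CDGAs}\label{sec:homotopy}

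We work in derived $\infty$-categories, so tensor products, limits and colimits are derived. Commutative algebras in complexes, and diagrams of them, are modeled by $\Z$-graded CDGAs, and equivalences by zigzags of quasi-isomorphisms \cite{Hi}. Derived sections and finite homotopy limits of CDGAs are represented by strict CDGAs through Godement resolutions and Thom--Whitney totalization \cite{Na}.

\subsection{Weight Gradings}

A \emph{weight grading} on a CDGA $B$ is a decomposition into subcomplexes $B=\bigoplus_{w\in\Z}B^{(w)}$ with $1\in B^{(0)}$ and $B^{(v)}B^{(w)}\subset B^{(v+w)}$. Weights do not affect signs.

\begin{lem}[cf.\ {\cite[Section 2]{CH}}]\label{lem:truncate}
Let $B$ be a weight-graded CDGA, sheaf of CDGAs, or $\cD$-CDGA. If each $B^{(w)}$ has cohomology only in degree $w$, then $B$ is formal in the same category.
\end{lem}
\begin{proof}
The sum of the truncations $\tau_{\le w}B^{(w)}$ is a subalgebra. Its inclusion into $B$ and its projection to the cohomology are quasi-isomorphisms.
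\end{proof}

An equivalence $B\simeq H(B)$ will always be chosen to induce the identity on cohomology. A retract $B'$ of a formal CDGA $B$ is formal, because the composite $B'\to B\simeq H(B)\to H(B')$ is an equivalence.

\subsection{Diagrams on the Partition Lattice}

Let $\Pi$ be the lattice of partitions of $\{1,\dots,m\}$, with $P\le Q$ when $P$ refines $Q$. Its least element $\hat0$ consists of singletons. The rank $\rk P$ is $m$ minus the number of blocks. Elements of rank one are \emph{atoms}; we identify them with pairs $\{i,j\}$.

A \emph{diagram} is a covariant functor $F$ from $\Pi$ to complexes. Diagrams are tensored pointwise. Let $\one_P$ be the diagram equal to $\C$ at all $Q\ge P$ and to zero elsewhere. The \emph{cell} of $F$ at $P$ is
$$
C_P(F)=\cone\Bigl(\hocolim_{Q<P}F(Q)\longrightarrow F(P)\Bigr).
$$
The functor $C_P$ is exact. We have $C_P(\one_P)=\C$, and $C_P(\one_Q)=0$ for $Q\ne P$. Let $F_r$ be the left Kan extension of the restriction of $F$ to ranks at most $r$. These diagrams form a finite filtration of $F$, with
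\begin{equation}\label{eq:cells}
F_r/F_{r-1}\simeq\bigoplus_{\rk P=r}C_P(F)\otimes\one_P .
\end{equation}
Indeed, the quotient is Kan extended from ranks at most $r$, vanishes in lower ranks, and has the values $C_P(F)$ in rank $r$.

Suppose that $F$ is a diagram of CDGAs. Let $T$ be a forest on $\{1,\dots,m\}$, viewed as a set of atoms, whose components are the blocks of $P\ne\hat0$. Multiplication gives a natural map
\begin{equation}\label{eq:mu}
\mu_T:\bigotimes_{a\in T}C_a(F)\longrightarrow C_P(F).
\end{equation}
Its source is the total cone of the cube $T'\mapsto\bigotimes_{a\in T'}F(a)\otimes\bigotimes_{a\in T\setminus T'}F(\hat0)$. This cube maps to $T'\mapsto F(\bigvee T')$, and $\bigvee T'<P$ for $T'\ne T$.

\subsection{The Orlik--Solomon Algebra}

Consider the exterior algebra on generators $\omega_{ij}=\omega_{ji}$, $i\neq j$, modulo the relations $\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0$. We recall the following facts \cite{Ar,OT}.

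The algebra is a direct sum $\bigoplus_PV_P$. The space $V_P$ has dimension $\prod_{B\in P}(|B|-1)!$. It is spanned by the products $\omega_T$ over the forests $T$ whose components are the blocks of $P$. We have $V_PV_{P'}\subset V_{P\vee P'}$, and this product is zero unless $\rk(P\vee P')=\rk P+\rk P'$. The subalgebras
$$
\OS(Q)=\bigoplus_{P\le Q}V_P
$$
form a diagram, which we use in two ways.
\begin{itemize}
\item $\OS$ has zero differential and $\deg\omega_{ij}=1$. The assignment $\omega_{ij}\mapsto d\log(z_i-z_j)$ is a quasi-isomorphism from $\OS(Q)$ to the de Rham algebra of $\prod_{B\in Q}\Conf_B(\C)$.
\item $\OS_\partial$ has $\deg\omega_{ij}=-1$ and differential $\partial\omega_{ij}=1$. It equals $\C$ at $\hat0$. It is acyclic at every other partition, since the unit is exact there.
\end{itemize}

\section{CDGAs Associated to Configuration Spaces}\label{sec:CDGAs}

This section has three parts.
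\begin{itemize}
\item \ref{sec:def}: the algebras $\cA_m(M,X)$ and the diagram $F_M$.
\item \ref{sec:transform}: a functor that produces the former from the latter.
\item \ref{sec:purity}: the cells of $F_M$ and the definition of purity.
\end{itemize}

\subsection{The CDGA of Derived Sections}\label{sec:def}

Let $Y$ be either $X$ with its structure sheaf, or a real manifold with the constant sheaf $\OO=\C$. If $X$ is a variety, then $X^m$ has the Zariski topology. The set $\Conf_m(M\times Y)$ is open in $M^m\times Y^m$. Let $\pi$ be its projection to $Y^m$.

\begin{defn}\label{def:A}
Set $\cA_m(M,Y)=R\pi_*\pi^{-1}\OO_{Y^m}$ and $A_m(M,Y)=R\Gamma(Y^m,\cA_m(M,Y))$.
\end{defn}

For a complex manifold, the $(\mathrm d+\bar\partial)$-complex is a fine multiplicative resolution of $\pi^{-1}\OO$. Hence $A_m(\R^{n'},\C^n)$ is the smooth CDGA of \cite{LYZ}. The algebraic version plays the role of their constructible CDGA; we do not use or prove a comparison between these two.

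For $Q\in\Pi$, put
$$
\Conf_Q(M)=\prod_{B\in Q}\Conf_B(M)\subset M^m,\qquad F_M(Q)=\Omega(\Conf_Q(M)).
$$
Restriction of forms makes $F_M$ a diagram of CDGAs. The preceding section gives $F_{\R^2}\simeq\OS$ and $F_{\mathrm{pt}}\simeq\OS_\partial$.

\subsection{The Partition Transform}\label{sec:transform}

For $x\in Y^m$, let $P(x)$ be the partition recording which coordinates of $x$ are equal. Define
$$
\Delta_P=\{x\mid P(x)\ge P\},\qquad U_P=\{x\mid P(x)\le P\}.
$$
The first set is closed and the second is open. Let $\OO_P$ be the derived direct image of $\OO$ from $U_P$, and let $\Gamma_P=R\underline\Gamma_{\Delta_P}\OO$ be the local cohomology complex. For a diagram $F$ set
\begin{equation}\label{eq:Phi}
\Phi_Y(F)=\holim_{c}\;F(\max c)\otimes\OO_{\min c},
\end{equation}
where $c$ runs over the nonempty chains of $\Pi$, ordered by inclusion. Additively this is a finite total complex with one term for each chain. The functor $\Phi_Y$ is exact and lax symmetric monoidal, and it commutes with direct sums. It therefore preserves CDGAs and weight gradings. For $Y=X$ it takes values in complexes of $\cD$-modules.

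\begin{lem}\label{lem:descent}
Let $K$ be a finite simplicial complex. For each simplex $c$, let $W_c$ be an open subset of a space $Z$, with $W_c\subset W_{c'}$ whenever $c'\subset c$. Suppose that the subcomplex $\{c\mid z\in W_c\}$ is contractible for every $z\in Z$. Then $R\Gamma(Z,\mathcal G)\simeq\holim_cR\Gamma(W_c,\mathcal G)$ for every sheaf $\mathcal G$.
\end{lem}
\begin{proof}
The complex with $\bigoplus_{\dim c=r}\C_{W_c}$ in degree $-r$ resolves $\C_Z$, as one sees on stalks. Apply $R\mathrm{Hom}(-,\mathcal G)$.
\end{proof}

\begin{prop}\label{prop:transform}
There are equivalences
\begin{enumerate}
\item $\Phi_Y(\one_P)\simeq\Gamma_P$;
\item $\Phi_Y(F_M)\simeq\cA_m(M,Y)$;
\item $R\Gamma\bigl(N^m,\Phi_N(F_M(-\wedge Q))\bigr)\simeq F_{M\times N}(Q)$, naturally in $Q$.
\end{enumerate}
The last two are equivalences of algebras. For $Y=X$, the first two are $\cD$-linear.
\end{prop}
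\begin{proof}
(1) Let $I\subset\Pi$ be downward closed, and let $\C_I$ be the diagram equal to $\C$ on $I$ and zero elsewhere. Only chains in $I$ contribute to $\Phi_Y(\C_I)$. A point $x$ lies in $U_{\min c}$ exactly when all members of $c$ are at least $P(x)$. The chains in $I$ with this property form a cone if $P(x)\in I$, and there are none otherwise. By Lemma \ref{lem:descent}, $\Phi_Y(\C_I)$ is the derived direct image of $\OO$ from $\{x\mid P(x)\in I\}$. Now $\one_P$ is the kernel of $\C_\Pi\to\C_I$ for $I=\{Q\mid Q\not\ge P\}$, and the corresponding open set is $Y^m\setminus\Delta_P$.

(2), (3) A pair $(y,x)\in M^m\times Y^m$ lies in $\Conf_Q(M\times Y)$ exactly when $y\in\Conf_{P(x)\wedge Q}(M)$. Cover this space by
$$
W_c=\Conf_{(\max c)\wedge Q}(M)\times U_{\min c}.
$$
The chains $c$ with $(y,x)\in W_c$ are the chains in the poset
$$
\{P\ge P(x)\mid y\in\Conf_{P\wedge Q}(M)\},
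$$
which has the least element $P(x)$. So Lemma \ref{lem:descent} applies, also over each open subset of $Y^m$.

It remains to use the K\"unneth equivalence
$$
\Omega(Z)\otimes R\Gamma(U,\OO)\simeq R\Gamma(Z\times U,\mathrm{pr}^{-1}\OO),
$$
valid for a manifold $Z$ with finite-dimensional cohomology. It follows from homotopy invariance \cite[Section 2.7]{KS} and a good cover of $Z$. This proves (3). Taking $Q$ to be the one-block partition proves (2).

The required finiteness of $H^\bullet(\Conf_Q(M))$ is clear when $M$ is a point. Only that case is used in Proposition \ref{prop:cells} below, which gives the finiteness in general.
\end{proof}

\subsection{Cells and Purity}\label{sec:purity}

Write $C_P=C_P(F_M)$.

\begin{prop}\label{prop:cells}
With $\Delta_P\subset M^m$, we have
$$
H^i(C_P)\cong V_P\otimes H^{i+\rk P}_{\Delta_P}(M^m)\cong V_P\otimes H^{i-(d-1)\rk P}(\Delta_P).
$$
For $P\ne\hat0$, the images of the maps $\mu_T$ span $H^\bullet(C_P)$.
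\end{prop}
\begin{proof}
Proposition \ref{prop:transform}(3), applied to $\mathrm{pt}\times M$, gives
$$
F_M(Q)\simeq R\Gamma\bigl(M^m,\Phi_M(\OS_\partial(-\wedge Q))\bigr).
$$
Filter $\OS_\partial$ by rank. This filtration is multiplicative, and the associated graded of $\OS_\partial(-\wedge Q)$ is $\bigoplus_{P\le Q}V_P[\rk P]\otimes\one_P$. Thus $F_M$ has a multiplicative filtration with associated graded
$$
\bigoplus_PV_P[\rk P]\otimes R\Gamma_{\Delta_P}(M^m,\C)\otimes\one_P .
$$
Applying $C_P$ gives the first isomorphism. The second is the Thom isomorphism.

In this description $\mu_T$ is $\omega_T$ times the cup product with supports. The diagonals $\Delta_a$, $a\in T$, meet transversally in $\Delta_P$, so their Thom classes multiply to a Thom class of $\Delta_P$. Moreover, $H^\bullet(M^m)\to H^\bullet(\Delta_P)$ is onto. Hence the image of $\mu_T$ is $\omega_T\otimes H^\bullet_{\Delta_P}(M^m)$, and these subspaces span.
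\end{proof}

\begin{defn}\label{def:pure}
The manifold $M$ is \emph{$(m,n)$-pure} if $F_M$ is equivalent to a diagram of weight-graded CDGAs in which $H^i(C_{\hat0})=H^i(M^m)$ has weight $i$, and $H^i(C_a)$ has weight $i+n$ for every atom $a$.
\end{defn}

The maps $\mu_T$ respect weights. Proposition \ref{prop:cells} therefore shows that in such a model
\begin{equation}\label{eq:allcells}
H^i(C_P)\text{ has weight }i+n\rk P\qquad\text{for all }P\in\Pi.
\end{equation}

\section{Cohomology of Configuration Spaces}\label{sec:cohomology}

From now on $\Gamma_P$ refers to $X^m$. We treat
\begin{itemize}
\item \ref{sec:local}: the local cohomology of the diagonals;
\item \ref{sec:sheaves}: the cohomology of $\cA_m(M,X)$;
\item \ref{sec:fibers}: the derived fibers of $A_m(M,X)$.
\end{itemize}

\subsection{Local Cohomology}\label{sec:local}

\begin{lem}\label{lem:local}
The complex $\Gamma_P$ has a single cohomology sheaf $\cL_P$, in degree $n\rk P$. If $X$ is affine, then $H^i(X^m,\cL_P)=0$ for $i>0$.
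\end{lem}
\begin{proof}
For varieties this is standard: $\Delta_P$ is smooth of codimension $n\rk P$, and $\cL_P$ is quasi-coherent.

In the analytic case it suffices to prove that $H^i_Z(W,\OO)=0$ for $i\ne c$, whenever $Z$ is a closed submanifold of codimension $c$ in a Stein manifold $W$. For $c=0$ this is Cartan's Theorem B, so let $c>0$. For $W=Z\times\C^c$, it follows by taking Laurent expansions on the standard cover of $Z\times(\C^c\setminus0)$ by $c$ Stein open sets.

In general, the Docquier--Grauert tubular neighborhood theorem \cite[Section 3.3]{Fo} and excision allow us to replace $W$ by the normal bundle $\nu$ of $Z$. The frame bundle $\widetilde Z$ of $\nu$ is Stein, being the complement of a hypersurface in a vector bundle over $Z$. The map $q:\widetilde Z\times\C^c\to\nu$ is a principal $GL_c(\C)$-bundle. So $Rq_*\OO=q_*\OO$, and averaging over $U(c)$ splits $\OO_\nu$ off this sheaf. Thus $H^i_Z(\nu,\OO)$ is a summand of $H^i_{\widetilde Z\times0}(\widetilde Z\times\C^c,\OO)$, which vanishes for $i\ne c$.
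\end{proof}

\subsection{Cohomology Groups}\label{sec:sheaves}

Let $\cH=\bigoplus_w\cH^w[-w]$ be the cohomology sheaf of $\cA_m(M,X)$.

\begin{thm}\label{thm:cohomology}
The $\cD$-module $\cH^w$ has a finite increasing filtration whose $r$-th quotient is
$$
\bigoplus_{\rk P=r}H^{w-nr}(C_P)\otimes\cL_P .
$$
If $X$ is affine, then $\cH^w$ has no higher cohomology and $H^w(A_m(M,X))=\Gamma(X^m,\cH^w)$. This module is filtered in the same way, with $L_P=\Gamma(X^m,\cL_P)$ in place of $\cL_P$.
\end{thm}
\begin{proof}
Apply $\Phi_X$ to the filtration \eqref{eq:cells} of $F=F_M$. The cohomology sheaves of $\Phi_X(F_r/F_{r-1})$ are the stated quotients. We prove by induction on $r$ that all connecting maps vanish.

The source of a connecting map is a sum of sheaves $\cL_P$ with $\rk P=r$, and $\cL_P$ is supported on $\Delta_P$. By induction, the target is an iterated extension of sheaves $\cL_{P'}$ with $\rk P'<r$. The sheaf of sections of $\cL_{P'}$ supported on $\Delta_P$ is the cohomology of $R\underline\Gamma_{\Delta_P}\Gamma_{P'}=\Gamma_{P\vee P'}$ in degree $n\rk P'$. It is zero by Lemma \ref{lem:local}, because $\rk(P\vee P')>\rk P'$. So the connecting map vanishes.

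The remaining assertions follow from the second part of Lemma \ref{lem:local}.
\end{proof}

\subsection{Derived Fibers}\label{sec:fibers}

\begin{prop}\label{prop:fiber}
Let $X$ be affine and $R=\OO(X^m)$. For $x\in X^m$, let $\C_x$ be the residue field of $R$ at $x$. Then
$$
\C_x\otimes^{\mathbf L}_RA_m(M,X)\simeq F_M(P(x))
$$
as CDGAs, compatibly with the maps from $\Omega(M^m)$. Moreover, $\C_x\otimes_R^{\mathbf L}L_P$ is $\C[n\rk P]$ if $P\le P(x)$, and is zero otherwise.
\end{prop}
\begin{proof}
Choose $nm$ elements of $R$ that form local coordinates centered at $x$. The point $x$ is isolated in their common zero set. So their Koszul complex of sheaves has the skyscraper sheaf at $x$ as a direct summand in the derived category. Since $R\Gamma(X^m,\OO)=R$, the functor $-\otimes^{\mathbf L}_R\OO$ is fully faithful on perfect complexes. It follows that $\C_x$ is a perfect $R$-module and that $\C_x\otimes_R^{\mathbf L}\OO$ is the skyscraper sheaf.

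Consequently, for an open set $U\subset X^m$, the algebra
$$
\C_x\otimes^{\mathbf L}_RR\Gamma(U,\OO)\simeq R\Gamma(U,\C_x\otimes_R^{\mathbf L}\OO)
$$
is $\C$ if $x\in U$ and zero otherwise. For a diagram $F$ with finite-dimensional cohomology, \eqref{eq:Phi} now gives
\begin{equation}\label{eq:fiber}
\C_x\otimes^{\mathbf L}_RR\Gamma(X^m,\Phi_X(F))\simeq\holim_{c\subset\Pi_{\ge P(x)}}F(\max c)\simeq F(P(x)).
\end{equation}
This is multiplicative and natural in $F$. Apply it to the map from the constant diagram $F_M(\hat0)$ to $F_M$, and then to $F=\one_P$.
\end{proof}

\section{Formality of Configuration Spaces}\label{sec:formality}

We first show that purity implies formality. We then establish purity in the three cases of Theorem \ref{thm:main}(3). Throughout, $H=H^\bullet(N)$.

\subsection{The Formality Theorem}

\begin{thm}\label{thm:pure-formal}
If $M$ is $(m,n)$-pure, then $\cA_m(M,X)$ is formal as a $\cD$-CDGA for every $X$ of dimension $n$. In particular, $A_m(M,X)\simeq R\Gamma(X^m,\cH)$, and this CDGA is formal when $X$ is affine.
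\end{thm}
\begin{proof}
Let $F=\bigoplus_wF^{(w)}$ be a model as in Definition \ref{def:pure}. By \eqref{eq:cells} and \eqref{eq:allcells}, $F^{(w)}$ is an iterated extension of diagrams $\one_P[n\rk P-w]$. Hence $\Phi_X(F^{(w)})$ is an iterated extension of the complexes $\Gamma_P[n\rk P-w]\simeq\cL_P[-w]$. Its cohomology lies in degree $w$. Lemma \ref{lem:truncate} applies to $\Phi_X(F)\simeq\cA_m(M,X)$. For affine $X$, Theorem \ref{thm:cohomology} identifies $R\Gamma(X^m,\cH)$ with the algebra $\Gamma(X^m,\cH)$, whose differential is zero.
\end{proof}

\begin{eg}\label{eg:nonaffine}
Let $n'\ge1$. Fixing $m$ distinct points of $\R^{n'}$ gives a section of the projection from $\Conf_m(\R^{n'}\times X)$ to the first copy of $X$. So $R\Gamma(X,\OO)$ is a retract of $A_m(\R^{n'},X)$. For $X=\C^2\setminus\{0\}$ this retract is not formal \cite[Section 4]{LYZ}. Thus the last assertion of Theorem \ref{thm:pure-formal} needs a hypothesis on $X$.
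\end{eg}

\subsection{Formality for \texorpdfstring{$n'\ge2$}{n' at least 2}}

\begin{prop}\label{prop:two}
If $N$ is formal, not necessarily compact, then $N\times\R^2$ is $(m,n)$-pure for all $m$ and $n$.
\end{prop}
\begin{proof}
Since $F_{\R^2}\simeq\OS$, Proposition \ref{prop:transform}(3) gives
$$
F_{N\times\R^2}(Q)\simeq R\Gamma\Bigl(N^m,\bigoplus_{P\le Q}\mathcal B_P\Bigr),\qquad
\mathcal B_P=V_P[-\rk P]\otimes\Phi_N(\one_P).
$$
The sum $\mathcal B=\bigoplus_P\mathcal B_P$ is a sheaf of CDGAs. We have $\mathcal B_P\mathcal B_{P'}\subset\mathcal B_{P\vee P'}$, and this product is zero unless the ranks add. So assigning the weight $(e+1)\rk P$ to $\mathcal B_P$ defines a weight grading.

By the Thom isomorphism, the only cohomology sheaf of $\mathcal B_P$ is $W_P\otimes\C_{\Delta_P}$, where $W_P$ is a copy of $V_P$ in degree $(e+1)\rk P$. Lemma \ref{lem:truncate} replaces $\mathcal B$ by its cohomology, and its zigzag preserves the decomposition indexed by $\Pi$. The products in cohomology are maps between constant sheaves on the connected manifolds $\Delta_{P\vee P'}$. They are therefore induced by the algebra structure on $W=\bigoplus_PW_P$, the stalk at a point of the small diagonal.

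For a CDGA $B$, let $B^{\otimes P}$ have one tensor factor for each block of $P$, and set
$$
E_B(Q)=\bigoplus_{P\le Q}W_P\otimes B^{\otimes P}.
$$
The product uses that of $W$ together with the multiplication maps from $B^{\otimes P}$ and $B^{\otimes P'}$ to $B^{\otimes(P\vee P')}$. Resolving each $\C_{\Delta_P}$ by the forms on $\Delta_P$ and using the K\"unneth map gives $F_{N\times\R^2}\simeq E_{\Omega(N)}$.

The functor $B\mapsto E_B$ preserves quasi-isomorphisms, so $F_{N\times\R^2}\simeq E_H$. Give $H^i$ weight $i$, and give $W_P$ weight $(e+1+n)\rk P$. The cell of $E_H$ at $P$ is $W_P\otimes H^{\otimes P}$, and on it the weight exceeds the degree by $n\rk P$.
\end{proof}

For $n'\ge2$, apply this proposition to $N\times\R^{n'-2}$.

\subsection{Formality for \texorpdfstring{$n'=1$, $m=2$}{n'=1, m=2}}

\begin{prop}\label{prop:one}
If $N$ is closed and formal and $\chi(N)=0$, then $N\times\R$ is $(2,n)$-pure for all $n$.
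\end{prop}
\begin{proof}
By Hopf's theorem, $TN$ splits off a trivial line bundle. Let $T$ be a tubular neighborhood of the diagonal in $N^2$. Choose a Thom form $u$, compactly supported in $T$, that is the product of a Thom form for the complementary bundle and a bump $1$-form on the line. Then $u\wedge u=0$. Choose a closed tube $T_0\subset T$ whose interior contains the support of $u$.

Write the points of $(N\times\R)^2$ as $(y,t_1,t_2)$ with $y\in N^2$, and put
$$
Z_\pm=\{\pm(t_2-t_1)>0\}\cup\{y\notin T_0\},\qquad Z=Z_+\cup Z_-.
$$
Both $Z_\pm$ deformation retract onto copies of $N^2$. Their intersection is $(N^2\setminus T_0)\times\R^2$. Replacing $T_0$ by the diagonal gives an analogous cover of $\Conf_2(N\times\R)$. By Mayer--Vietoris, the inclusion of $Z$ in this space is an isomorphism on cohomology.

Let $\widetilde u$ equal $u$ where $t_1<t_2$, and zero on the rest of $Z$. It is a smooth closed form of square zero. It restricts to $u$ on $Z_+$ and to zero on $Z_-$. We obtain a map of CDGAs
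$$
\Omega(N^2)\ltimes\Omega(T)\widetilde u\longrightarrow\Omega(Z),
$$
whose source is a trivial square-zero extension. The restriction $H^\bullet(Z)\to H^\bullet(Z_-)=H^\bullet(N^2)$ is split surjective. By excision its kernel is $H^\bullet(N^2,N^2\setminus T_0)=H^\bullet(T)u$. So the map is a quasi-isomorphism.

Restricting from $T$ to the diagonal shows that $F_{N\times\R}$ is equivalent to the arrow
$$
B^{\otimes2}\longrightarrow B^{\otimes2}\ltimes B[-e],\qquad B=\Omega(N).
$$
This construction preserves quasi-isomorphisms, so we may replace $B$ by $H$. Give $H^i$ weight $i$, and give the generator of $H[-e]$ weight $e+n$.
\end{proof}

\subsection{Formality for \texorpdfstring{$n'=0$, $n=1$}{n'=0, n=1}}

\begin{prop}\label{prop:zero}
Suppose that $N$ is a smooth complex projective variety, or is closed, formal and simply connected with $e\ge4$. Then $N$ is $(m,1)$-pure for all $m$.
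\end{prop}
\begin{proof}
\emph{The projective case.} By Cirici and Horel \cite[Section 8]{CH}, the functor sending a complex variety to its CDGA of forms is equivalent to a functor with values in weight-graded CDGAs. The resulting grading on cohomology splits Deligne's weight filtration. Apply this functor to the diagram of varieties $\Conf_Q(N)$.

The group $H^i(N^m)$ has weight $i$. For an atom $a$, the group $H^i(C_a)$ is an extension of a subspace of $H^{i+1}(N^m)$ by the cokernel of
$$
H^i(N^m)\longrightarrow H^i(N^m\setminus\Delta_a).
$$
The Gysin sequence shows that this cokernel is pure of weight $i+1$. Hence $H^i(C_a)$ has weight $i+1$.

\emph{The simply connected case.} For a finite set $S$, the Lambrechts--Stanley algebra $G_H(S)$ is generated over $H^{\otimes S}$ by elements $\omega_{ij}$ of degree $e-1$. The relations are
$$
\omega_{ji}=(-1)^e\omega_{ij},\qquad\omega_{ij}^2=0,\qquad(\beta_i-\beta_j)\omega_{ij}=0\quad(\beta\in H),
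$$
together with the Arnold relations. Here $\beta_i$ is $\beta$ placed in the $i$-th factor. The differential sends $\omega_{ij}$ to the diagonal class $\delta_{ij}$.

Idrissi \cite{Id} proves that, for a closed simply connected manifold of dimension at least four, this construction applied to any real Poincar\'e duality model gives a real model of the configuration spaces; see also \cite{CW}. Since $N$ is formal, its cohomology is such a model. Extending scalars gives $G_H(S)\simeq\Omega(\Conf_S(N))$.

We need these equivalences to commute with inclusions $S\subset S'$. For framed $N$, this is the arity-zero part of the comodule statement in \cite{Id}. That part does not use the framing. The zigzag passes through complexes of decorated graphs with external vertex set $S$, on which an inclusion acts by adjoining isolated undecorated external vertices. The maps between the graph complexes, and the map to $G_H(S)$, change decorations and discard graphs or internal components in a way unaffected by such vertices. The remaining map integrates over the positions of the internal vertices. It also commutes with inclusions, because the position of an isolated external vertex does not occur in the integrand.

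It follows that $F_N$ is equivalent to $Q\mapsto\bigotimes_{B\in Q}G_H(B)$. Give $H^i$ weight $i$ and $\omega_{ij}$ weight $e$. The relations and the differential preserve weights. The cell at an atom $a$ is $H^{\otimes a}\omega_a$, on which the weight exceeds the degree by one.
\end{proof}

\section{Non-formality of Configuration Spaces}\label{sec:nonformality}

The steps are these.
\begin{itemize}
\item \ref{sec:second}: formality puts a second grading on $H^\bullet(\Conf_Q(M))$.
\item \ref{sec:non0}--\ref{sec:non1}: no such grading exists in the remaining cases.
\item \ref{sec:classification}: the proof of Theorem \ref{thm:main}.
\end{itemize}
The equivalences considered here are not assumed to be continuous, $\OO$-linear or $\cD$-linear.

\subsection{A Second Grading}\label{sec:second}

\begin{prop}\label{prop:necessary}
Suppose that $X$ is affine and that $A_m(M,X)$ is formal. Then $M$ is formal. Moreover, for every $Q\in\Pi$, the ring $\cR=H^\bullet(\Conf_Q(M))$ has a second multiplicative grading $\cR=\bigoplus_{r\ge0}\cR_r$ with the following properties.
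\begin{enumerate}
\item The image of $H^\bullet(M^m)$ lies in $\cR_0$.
\item In each cohomological degree $i$,
$$
\dim\cR^i_r\le\sum_{P\le Q,\ \rk P=r}\dim H^i(C_P),
$$
with equality if $n\ge2$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $A=A_m(M,X)$ and $R=\OO(X^m)$. The cohomology of $A$ vanishes in negative degrees. A map from $R$ to such a CDGA factors through its truncation $\tau_{\le0}$, which is equivalent to its $H^0$. So the map is determined up to homotopy by its effect on $H^0$. An equivalence $A\simeq H(A)$ inducing the identity on cohomology therefore lifts to an equivalence of $R$-algebras.

Choose $x$ with $P(x)=Q$. Proposition \ref{prop:fiber} gives an equivalence of $F_M(Q)$ with the weight-graded CDGA
$$
B=\bigoplus_wB^{(w)},\qquad B^{(w)}=\C_x\otimes^{\mathbf L}_RH^w(A)[-w].
$$
By Theorem \ref{thm:cohomology} and Proposition \ref{prop:fiber}, $B^{(w)}$ has a finite filtration whose $r$-th quotient is
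$$
\bigoplus_{P\le Q,\ \rk P=r}H^{w-nr}(C_P),\qquad\text{placed in degree }w-nr.
$$
Define $\cR^i_r=H^i(B^{(i+nr)})$. This is a multiplicative grading, and it satisfies the inequality in (2). If $n\ge2$, no two quotients lie in adjacent degrees. The connecting maps then vanish and equality holds.

A class in $H^w(M^m)$ reaches $\cR$ through $H^w(A)$. Its image has degree $w$ and weight $w$, which proves (1).

For $Q=\hat0$, the complex $B^{(w)}$ has cohomology only in degree $w$. Lemma \ref{lem:truncate} shows that $M^m$ is formal. So is its retract $M$.
\end{proof}

\subsection{Non-formality for \texorpdfstring{$n'=0$, $n\ge2$}{n'=0, n at least 2}}\label{sec:non0}

\begin{prop}\label{prop:non0}
Let $X$ be affine with $n\ge2$. If $A_m(M,X)$ is formal, then the diagonal class in $H^d(M\times M)$ vanishes. In particular, $M$ is not closed.
\end{prop}
\begin{proof}
Take $Q$ to be an atom $a$. Equality in Proposition \ref{prop:necessary}(2) gives
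$$
\dim H^\bullet(\Conf_a(M))=\dim H^\bullet(M^m)+\dim H^\bullet(C_a).
$$
By the long exact sequence of the cone $C_a$, restriction from $M^m$ to $\Conf_a(M)=M^m\setminus\Delta_a$ is injective on cohomology. It kills the class dual to $\Delta_a$, so that class is zero. For closed $M$, it is nonzero by Poincar\'e duality.
\end{proof}

\begin{eg}\label{eg:circle}
For affine $X$ and $m\ge3$, the CDGA $A_m(S^1,X)$ is not formal, even when $n=1$. Suppose it were, and let $\{1,2,3\}$ be the only nontrivial block of $Q$. There are two cyclic orders on three points, so $\cR^0=\C\times\C$. Elements of $\cR_r$ with $r>0$ are nilpotent, and hence $\cR^0=\cR^0_0$. But $\dim\cR^0_0\le1$ by Proposition \ref{prop:necessary}(2).
\end{eg}

\subsection{Non-formality for \texorpdfstring{$n'=1$}{n'=1}}\label{sec:non1}

\begin{prop}\label{prop:non1}
Let $N$ be closed and $X$ affine. If $A_m(N\times\R,X)$ is formal, then $\chi(N)=0$ and $m=2$.
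\end{prop}
\begin{proof}
Put $M=N\times\R$ and $H=H^\bullet(N)$. Let the only nontrivial block of $Q$ be $\{1,\dots,k\}$, with $k=2$ or $3$. Use the grading of Proposition \ref{prop:necessary} on $\cR=H^\bullet(\Conf_Q(M))$. Write $(y_i,t_i)\in N\times\R$ for the $i$-th point.

\emph{Step 1: homogeneous classes.} Each $t\in\Conf_Q(\R)$ defines an embedding $N^m\to\Conf_Q(M)$. Restriction along it is a ring map $s_t:\cR\to H^{\otimes m}$, which is left inverse to the natural map $H^{\otimes m}\to\cR$. Properties (1) and (2) therefore give $\cR_0=H^{\otimes m}$. By Proposition \ref{prop:cells}, $\cR_r$ vanishes below degree $re$, and $\cR_r=0$ for $r\ge k$.

For distinct $i,j\le k$, let $D_{ij}\subset\Conf_Q(M)$ be the closed submanifold $y_i=y_j$. It has codimension $e$ and a Gysin map $\gamma_{ij}:H^0(D_{ij})\to\cR^e$. The class $\gamma_{ij}(1)$ is the diagonal class $\delta_{ij}\in H^{\otimes m}$. On $D_{ij}$ we have $t_i\ne t_j$. Let $h_{ij}$ be the locally constant function equal to $1$ where $t_i<t_j$ and to $0$ elsewhere.

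For $\beta\in H$, the element $\beta_i-\beta_j\in\cR_0$ annihilates $\gamma_{ij}(h_{ij})$. It therefore annihilates the component of this class in $\cR_0$. By Poincar\'e duality, the common annihilator of these elements in $H^{\otimes m}$ is the ideal generated by $\delta_{ij}$. For degree reasons the component is $c_{ij}\delta_{ij}$ with $c_{ij}\in\C$. Setting $g_{ij}=h_{ij}-c_{ij}$, we obtain
$$
\gamma_{ij}(g_{ij})\in\bigoplus_{r>0}\cR_r,\qquad s_t\gamma_{ij}(g_{ij})=g_{ij}(t)\,\delta_{ij}.
$$

\emph{Step 2: the Euler characteristic.} Take $k=2$. Since $\cR_r=0$ for $r\ge2$, the square of $\gamma_{12}(g_{12})$ is zero. Hence $g_{12}(t)^2\delta_{12}^2=0$ for every $t$. The function $g_{12}$ takes two values that differ by one, so $\delta_{12}^2=0$. The self-intersection number of the diagonal is $\chi(N)$ up to sign, and so $\chi(N)=0$. In particular, $e>0$.

\emph{Step 3: three points.} Suppose that $m\ge3$, and take $k=3$. Since $e>0$, the classes $\gamma_{ij}(g_{ij})$ lie in $\cR_1$. Any two of $D_{12},D_{23},D_{31}$ meet transversally in $D=\{y_1=y_2=y_3\}$. The components of $D$ correspond to the six orders of $t_1,t_2,t_3$. The Gysin map $\gamma:H^0(D)\to\cR^{2e}$ is injective, because $s_t\gamma(f)=\pm f(t)\delta_{12}\delta_{23}$.

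For distinct $i,j,l$, transversality gives $\gamma(ff')=\pm\gamma_{ij}(f)\gamma_{jl}(f')$. Consequently, for the three pairs $12,23,31$,
\begin{equation}\label{eq:homogeneous}
\gamma(1)\in\cR_0,\qquad\gamma(g_{ij})\in\cR_1,\qquad\gamma(g_{ij}g_{jl})\in\cR_2 .
\end{equation}

At every point of $D$, exactly one or two of $h_{12},h_{23},h_{31}$ equal $1$. This gives the Varchenko--Gelfand relation \cite{VG}
$$
\sigma_2(h)-\sigma_1(h)+1=0,
$$
where $\sigma_1,\sigma_2$ are the elementary symmetric polynomials in three variables. Substituting $h=g+c$ yields
$$
\sigma_2(g)+\sum_{\text{cyclic}}(c_{23}+c_{31}-1)\,g_{12}+\bigl(\sigma_2(c)-\sigma_1(c)+1\bigr)=0 .
$$
By \eqref{eq:homogeneous} and the injectivity of $\gamma$, each of the three terms vanishes separately. The functions $1,h_{12},h_{23},h_{31}$ are linearly independent on $D$. The middle term therefore forces $c_{12}=c_{23}=c_{31}=\frac12$. The last term is then $\frac34-\frac32+1=\frac14$, a contradiction.
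\end{proof}

\subsection{The Classification Theorem}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M=N\times\R^{n'}$. If (3) holds, then $M$ is $(m,n)$-pure by Propositions \ref{prop:two}, \ref{prop:one} and \ref{prop:zero}. Theorem \ref{thm:pure-formal} gives (2), and (2) implies (1).

Assume (1), and let $X'\subset X$ be any nonempty connected affine open subset. By Theorem \ref{thm:cohomology},
$$
A_m(M,X')\simeq R\Gamma((X')^m,\cH)\simeq\Gamma((X')^m,\cH),
$$
so (4) holds for $X'$. If $X$ is affine, we may take $X'=X$.

Finally, (4) for any affine $X'$ of dimension $n$ implies (3), by Propositions \ref{prop:necessary}, \ref{prop:non0} and \ref{prop:non1}.
\end{proof}

\begin{rem}
The extra hypothesis in the case $(n',n)=(0,1)$ is used only in Proposition \ref{prop:zero}. That proposition is also the only place where \cite{Id} and mixed Hodge theory enter.
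\end{rem}

\section{Formality over Differential Operators}\label{sec:D}

We finish with the converse of Theorem \ref{thm:pure-formal}. A derived fiber sees one value of the diagram $F_M$. A $\cD$-module structure lets us move between fibers and recover the whole diagram.

\begin{thm}\label{thm:converse}
Let $X$ be a smooth variety of dimension $n\ge1$. If $\cA_m(M,X)$ is formal as a $\cD$-CDGA, then $M$ is $(m,n)$-pure.
\end{thm}
\begin{proof}
\emph{Step 1: solutions.} Let $\mathcal C$ be the thick subcategory of complexes of $\cD$-modules generated by the $\Gamma_P$. It is closed under tensor products over $\OO$, since $\Gamma_P\otimes\Gamma_{P'}\simeq\Gamma_{P\vee P'}$. It contains $\cA_m(M,X)$ and the sheaves $\cH^w$. It also contains
\begin{equation}\label{eq:OP}
\OO_P\simeq\bigotimes_{\text{atoms }a\not\le P}\cone(\Gamma_a\to\OO).
\end{equation}

Consider the contravariant functor
$$
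\Sol(\mathcal M)=R\mathcal Hom_{\cD^{\mathrm{an}}}(\mathcal M^{\mathrm{an}},\OO^{\mathrm{an}}).
$$
It sends $\Gamma_P\to\OO$ to the restriction map $\C\to\C_{\Delta_P}$; this is the standard computation for local cohomology along a smooth subvariety \cite{HTT}. Multiplication of solutions makes $\Sol$ lax symmetric monoidal. On generators the structure map is $\C_{\Delta_P}\otimes\C_{\Delta_{P'}}\to\C_{\Delta_{P\vee P'}}$. It is compatible with the restrictions from $\C$, so it is an isomorphism. Thus $\Sol$ is symmetric monoidal on $\mathcal C$.

\emph{Step 2: restriction to an orthant.} Choose embedded arcs $\rho_1,\dots,\rho_m:[0,1)\to X(\C)$ that have a common initial point and are otherwise disjoint. Let $\rho:[0,1)^m\to X(\C)^m$ be their product. For $S\subset\{1,\dots,m\}$, let $P_S$ be the partition that joins the elements of $S$ and no others. If $S$ is the set of vanishing coordinates of $t$, then $P(\rho(t))=P_S$. Define
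$$
O_S=\{t\mid t_i>0\text{ for all }i\notin S\},\qquad
\Psi_S(\mathcal M)=R\Gamma(O_S,\rho^{-1}\Sol\mathcal M)^\vee .
$$

The set $O_S\cap\rho^{-1}\Delta_P$ is convex, and it is nonempty exactly when $P\le P_S$. Hence
\begin{equation}\label{eq:Psi}
\Psi_S(\Gamma_P)\simeq\one_P(P_S).
\end{equation}
Also, sections over $O_S$ agree with the stalk at any $t$ whose set of vanishing coordinates is $S$. This holds for the generators, and therefore on all of $\mathcal C$. So $\Psi_S$ is an exact, $\C$-linear, symmetric monoidal functor. An inclusion $S\subset S'$ gives $O_S\subset O_{S'}$, and hence a monoidal transformation $\Psi_S\to\Psi_{S'}$.

By \eqref{eq:OP} and \eqref{eq:Psi}, the algebra $\Psi_S(\OO_P)$ is $\C$ if $P_S\le P$ and zero otherwise. These are the initial and the terminal CDGA, so the diagram they form is determined by its values. As in \eqref{eq:fiber}, we obtain equivalences of CDGAs
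$$
\Psi_S(\cA_m(M,X))\simeq\holim_{c\subset\Pi_{\ge P_S}}F_M(\max c)\simeq F_M(P_S),
$$
naturally in $S$.

\emph{Step 3: weights.} By hypothesis, $\cA_m(M,X)\simeq\cH$ as algebras in $\mathcal C$. Thus the cube $S\mapsto F_M(P_S)$ is equivalent to the cube of weight-graded CDGAs
$$
G(S)=\bigoplus_wG(S)^{(w)},\qquad G(S)^{(w)}=\Psi_S(\cH^w)[-w].
$$
By Theorem \ref{thm:cohomology} and \eqref{eq:Psi}, the cube $G^{(w)}$ is an iterated extension of the cubes $S\mapsto\one_P(P_S)[n\rk P-w]$. Only $P=\hat0$ contributes to $G(\varnothing)^{(w)}$, so this complex has cohomology only in degree $w$. For an atom $a$, only $P=a$ contributes to the cone of $G(\varnothing)^{(w)}\to G(a)^{(w)}$. This cone has cohomology only in degree $w-n$.

\emph{Step 4: extension to all partitions.} In weight-graded CDGAs, put
$$
F'(Q)=\hocolim_{S:\,P_S\le Q}G(S).
$$
Forgetting weights preserves this colimit, so there is a natural map $F'\to F_M$. The indexing poset consists of the subsets of blocks of $Q$. The empty set together with the blocks is cofinal in it. Thus $F'(Q)$ is the tensor product, over $G(\varnothing)\simeq\Omega(M)^{\otimes m}$, of the algebras
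$$
G(B)\simeq\Omega(\Conf_B(M))\otimes\Omega(M)^{\otimes(m-|B|)},\qquad B\in Q.
$$
Each $G(B)$ is obtained by base change from $\Omega(M)^{\otimes B}\to\Omega(\Conf_B(M))$. The tensor product is therefore $\bigotimes_{B\in Q}\Omega(\Conf_B(M))\simeq F_M(Q)$. So $F'$ is a weight-graded model of $F_M$.

Finally, the natural maps $G(\varnothing)\to F'(\hat0)$ and $G(a)\to F'(a)$ are equivalences that preserve weights. By Step 3, $F'$ satisfies Definition \ref{def:pure}.
\end{proof}

\end{document}
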